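\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calB}{{\mathcal B}}

\begin{document}

\title{Matrix products and the growth of Bloch functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Xiao and Zhou that two Bloch functions can satisfy
$$
|f_1(z)|+|f_2(z)|\ge\left(\log\frac{1}{1-|z|}\right)^{1/2}
$$
at every point of the unit disc. We write their construction as a product of rotations and diagonal $2\times2$ matrices. The product can be bounded from below directly inside the disc, so one estimate, with an explicit constant, covers all points.
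\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary, and $H(\D)$ for the set of holomorphic functions on $\D$.

The \emph{aim} of this note is to simplify the solution of a problem on the Bloch space $\calB$ that Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR} raised in 2008.

\begin{ques}\label{question}
Can the sum of the moduli of two Bloch functions dominate $\bigl(\log\frac{1}{1-|z|}\bigr)^{1/2}$ on all of $\D$?
\end{ques}

As observed in \cite{GPPR}, no radial minorant of larger order is possible, because the quadratic mean of a Bloch function on the circle $|z|=r$ is at most a constant multiple of $\bigl(\log\frac{e}{1-r}\bigr)^{1/2}$; see also \cite{CM,Makarov}. Hu, Xiao and Zhou \cite[Theorem~1.2]{HXZ} recently answered Question~\ref{question} positively, and it is their theorem that we reprove.

\begin{thm}[Hu--Xiao--Zhou]\label{main}
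For a suitable pair $f_1,f_2\in\calB$, one has
$$
|f_1(z)|+|f_2(z)|\ge\left(\log\frac{1}{1-|z|}\right)^{1/2},\qquad z\in\D.
$$
\end{thm}

As usual, $f\in\calB$ means that $f\in H(\D)$ and $\sup_{z\in\D}(1-|z|^2)|f'(z)|<\infty$.

Joint lower bounds of this type were obtained earlier for growth spaces, by means of lacunary series; see Ramey and Ullrich \cite{RU} and Abakumov and Doubtsov \cite{AD12,AD15}. The only previous proof of Theorem~\ref{main} that we know is the one in \cite{HXZ}. It uses a Szeg\H{o}-type recursion with reciprocal polynomials to build $\C^2$-valued polynomials of norm $\sqrt{n+1}$ on $\T$. The maximum principle and a Bernstein inequality carry this information into $\D$, and a comparison with boundary values gives the lower bound near $\T$. Possible common zeros are then removed by a translation, found by a Hausdorff dimension argument, and compactness handles the rest of the disc.

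Our proof rests on a \emph{matrix factorization} of the same polynomials (see Remark~\ref{comparison}). Each factor is a rotation times $\operatorname{diag}(1,z^{2^k})$, so it multiplies the length of any vector by a number between $|z|^{2^k}$ and $1$. The upper bound and the product rule give the Bloch estimate. The lower bound gives Theorem~\ref{main} at all points at once. Thus we need no reciprocal polynomials, boundary values, maximum principle or Bernstein inequality, and there are no common zeros to remove.

The polynomials, and the idea of reaching length $\sqrt{n+1}$ by orthogonal unit steps, are due to \cite{HXZ}. Matrix products of this shape are also well known. They generate the Golay--Rudin--Shapiro polynomials (see Rudin \cite{Rudin} and, for the matrix form, Rodgers \cite{Rodgers}) and more general complementary pairs \cite{BS}. A related recursion with variable weights was used by Fournier \cite{Fournier}. What we add is the use of the product inside $\D$ to bound the limit function from below.

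Section~\ref{Sec02} contains the construction and the Bloch estimate, and Section~\ref{Sec03} the lower bound. The proof uses none of the results cited above.

Vectors in $\C^2$ are columns, and $\|\cdot\|$ denotes both the Euclidean norm and the associated operator norm. An empty matrix product is the identity, and $0^0=1$.

\section{Products of rotations and diagonal matrices}\label{Sec02}

\subsection{The matrix products}

For $n\ge0$, define
$$
R_n:=\frac{1}{\sqrt{n+1}}\begin{pmatrix}\sqrt n&-1\\ 1&\sqrt n\end{pmatrix},
\qquad
A_n(z):=R_n\begin{pmatrix}1&0\\ 0&z^{2^n}\end{pmatrix},
\qquad
W_n:=A_0A_1\cdots A_{n-1}.
$$

\begin{lem}\label{products}
If $n\ge0$, $|z|=r<1$ and ${\bf u}\in\C^2$, then $\|A_n(z)\|\le1$,
$$
r^{2^n-1}\|{\bf u}\|\le\|W_n(z){\bf u}\|\le\|{\bf u}\|,
\qquad\text{and}\qquad
\|W_n'(z)\|\le2^n.
$$
\end{lem}

\begin{proof}
Since $R_k$ is a rotation, we have $r^{2^k}\|{\bf u}\|\le\|A_k(z){\bf u}\|\le\|{\bf u}\|$ and $\|A_k'(z)\|\le2^k$. As $\sum_{k<n}2^k=2^n-1$, the bounds for $W_n$ follow by applying the factors one at a time, and the bound for $W_n'$ follows from the product rule.
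\end{proof}

\subsection{The limit function and its Bloch estimate}

Put
$$
{\bf e}:=\begin{pmatrix}0\\1\end{pmatrix},
\qquad
{\bf v}_n:=\begin{pmatrix}\sqrt n\\1\end{pmatrix},
\qquad
{\bf F}_n(z):=W_n(z){\bf v}_n.
$$
The first column of $R_n$ is ${\bf v}_n/\sqrt{n+1}$, so $A_n(z){\bf v}_{n+1}={\bf v}_n+z^{2^n}R_n{\bf e}$. Multiplying on the left by $W_n(z)$, we get
\begin{equation}\label{increment}
{\bf F}_{n+1}(z)-{\bf F}_n(z)=z^{2^n}W_n(z)R_n{\bf e}.
\end{equation}

\begin{prop}\label{bloch}
The polynomials ${\bf F}_n$ converge locally uniformly in $\D$ to a holomorphic map ${\bf F}$, and
$$
\|{\bf F}'(z)\|\le\frac{4}{1-|z|},\qquad z\in\D.
$$
In particular, the two coordinates $P,Q$ of ${\bf F}$ belong to $\calB$.
\end{prop}

\begin{proof}
Let $r=|z|$. By Lemma~\ref{products}, the right side of \eqref{increment} has norm at most $r^{2^n}$. This gives locally uniform convergence, so we may differentiate term by term. By the same lemma, the derivative of the right side of \eqref{increment} has norm at most $2^nr^{2^n-1}+2^nr^{2^n}\le2^{n+1}r^{2^n-1}$. Since ${\bf F}_0$ is constant,
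\[
\|{\bf F}'(z)\|\le\sum_{n=0}^\infty2^{n+1}r^{2^n-1}
\le2+4\sum_{n=1}^\infty\ \sum_{j=2^{n-1}}^{2^n-1}r^j
\le\frac{4}{1-r}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec03}

The idea is to factor $W_n$ out of the whole function ${\bf F}$, including the tail of the series, before estimating.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $z\in\D$, put $r=|z|$, and let $n\ge0$ be the least integer with $r^{2^n}\le1/3$. Then
\begin{equation}\label{scale}
r^{2^n-1}\ge\frac19
\qquad\text{and}\qquad
\log\frac1{1-r}\le n+1.
\end{equation}
The first inequality is trivial for $n=0$, and for $n\ge1$ it follows by squaring $r^{2^{n-1}}>1/3$. The second holds because $2/3\le1-r^{2^n}\le2^n(1-r)$, so that $1/(1-r)\le2^{n+1}$.

Summing the increments \eqref{increment} from the index $n$ onward gives
$$
{\bf F}(z)=W_n(z)({\bf v}_n+{\bf t}),
\qquad\text{where}\qquad
{\bf t}:=\sum_{k=n}^\infty z^{2^k}A_n(z)\cdots A_{k-1}(z)R_k{\bf e}.
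$$
Every matrix in this sum has norm at most $1$, so
$$
\|{\bf t}\|\le\sum_{k=n}^\infty r^{2^k}\le\sum_{j=1}^\infty3^{-j}=\frac12.
$$
Since $\|{\bf v}_n\|=\sqrt{n+1}$, Lemma~\ref{products} and \eqref{scale} yield
\begin{equation}\label{lower}
\|{\bf F}(z)\|\ge\frac19\left(\sqrt{n+1}-\frac12\right)
\ge\frac{\sqrt{n+1}}{18}
\ge\frac1{18}\left(\log\frac1{1-r}\right)^{1/2}.
\end{equation}
Take $f_1:=18P$ and $f_2:=18Q$. They lie in $\calB$ by Proposition~\ref{bloch}, and $|f_1|+|f_2|\ge18\|{\bf F}\|$, which proves the theorem.
\end{proof}

\begin{rem}\label{comparison}
We explain the relation with \cite{HXZ}, which was not needed above. Let $P_n,Q_n$ be the coordinates of ${\bf F}_n$. For $\zeta\in\T$, the matrix $W_n(\zeta)R_n$ is unitary, with determinant $\zeta^{2^n-1}$ and first column ${\bf F}_n(\zeta)/\sqrt{n+1}$. These data determine its second column, and \eqref{increment} becomes
$$
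{\bf F}_{n+1}(\zeta)={\bf F}_n(\zeta)+\frac{\zeta^{2^{n+1}-1}}{\sqrt{n+1}}
\begin{pmatrix}-\overline{Q_n(\zeta)}\\[2pt] \overline{P_n(\zeta)}\end{pmatrix}.
$$
This is \cite[Algorithm~2.1]{HXZ}, started at $(0,1)$ in place of $(1,0)$. The recursion commutes with $(a,b)\mapsto(b,-a)$, so the limit pair obtained there is $(Q,-P)$. By \eqref{lower}, that pair has norm at least $1/18$ throughout $\D$. Hence the translation in the last step of \cite{HXZ} can be omitted.
\end{rem}

\end{document}
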